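\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathsf{d}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\langle W|}
\newcommand{\V}{|V\rangle}

\title[Koornwinder moments via an intertwining relation]{Koornwinder moments and the two-species exclusion process via an intertwining relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The two-species asymmetric exclusion process describes heavy and light particles moving on a finite segment, whose ends are open to the heavy particles only. Corteel and Williams proved that its fugacity partition function is a Koornwinder moment at $q=t$. In this article we give a short proof of their theorem. A single intertwining relation shows that the partition function with $N$ sites and $r$ light particles is a linear combination of the one-species partition functions with $N,N+1,\dots,N+r$ sites, with coefficients that do not depend on $N$. The theorem then follows from Cramer's rule.
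\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The asymmetric exclusion process (ASEP) goes back to \cite{bio,Spitzer}. In its open version, particles jump between neighboring sites of a segment of length $N$, at most one to a site, and are exchanged with a reservoir at each end. Its stationary distribution is given by the Matrix Ansatz of Derrida, Evans, Hakim and Pasquier \cite{DEHP}. By work of Uchiyama, Sasamoto and Wadati \cite{USW} (see also \cite{CSSW}), the fugacity partition functions $Z_N(\xi)$ are the moments of a rescaled Askey-Wilson weight.

Koornwinder polynomials are the multivariate analogues of Askey-Wilson polynomials. At $q=t$, the average of a Schur polynomial against the Koornwinder density is a ratio of two determinants of Askey-Wilson moments. Following a suggestion of Rains, Corteel and Williams \cite{CW} therefore defined the \emph{Koornwinder moment} of a partition $\lambda=(\lambda_1,\dots,\lambda_m)$, in which zero parts are allowed, by
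\begin{equation}\label{eq:K}
K_\lambda(\xi)=\frac{\det\bigl(Z_{\lambda_i+2m-i-j}(\xi)\bigr)_{i,j=1}^m}{\det\bigl(Z_{2m-i-j}(\xi)\bigr)_{i,j=1}^m}.
\end{equation}
Their main result relates these moments to the \emph{two-species ASEP}, where the segment also holds $r$ light particles that cannot leave it. Write $Z_{N,r}(\xi)$ for the fugacity partition function of this model, see Definition \ref{def:Z}.

\begin{theorem}[{\cite[Theorem 1.1]{CW}}]\label{thm:main}
For all integers $N\geq r\geq 0$,
$$K_{(N-r,0^r)}(\xi)=Z_{N,r}(\xi),$$
where $0^r$ stands for $r$ parts equal to zero.
\end{theorem}

The purpose of this paper is to give a short proof of Theorem \ref{thm:main}, with all parameters general. (We follow the corrected arXiv version of \cite{CW}.)

The original proof first expresses $K_{(N-r,0^r)}(\xi)$ through partial Motzkin paths, using non-intersecting lattice paths. It then refines the desired identity to one for each word in the matrices $D$ and $E$ of the Matrix Ansatz, and reduces to the word $D^N$ by two inductions. That case is settled by computing both sides explicitly, through recurrences and a series of $q$-binomial identities \cite[Sections 4, 6 and 7]{CW}.

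Our proof computes neither side. With $C=\xi D+E$, $A=DE-ED$ and $\dd=(1-q)D-1$, it rests on the relation
$$(1-y\dd)(C+yA)=(C+qyA)(1-y\dd),$$
which is checked by comparing coefficients of $y$. This relation implies that $Z_{N,r}(\xi)$ is a combination of $Z_N(\xi),\dots,Z_{N+r}(\xi)$ with coefficients independent of $N$. The combination equals $0$ for $N<r$, since the light particles do not fit, and it equals $1$ for $N=r$. These $r+1$ conditions determine it, and Cramer's rule gives \eqref{eq:K}. The only result that the proof quotes is that the matrices of \cite{USW}, in terms of which the theorem is stated, satisfy $DE-qED=D+E$.

Several earlier works are close to ours. Cantini \cite{Cantini} used the affine Hecke algebra to identify the two-species partition function with a Koornwinder polynomial of column shape. Corteel, Mandelshtam and Williams \cite{CMW} found a tableaux formula for it. Theorem \ref{thm:main} also appears in the recent papers \cite{CKKLLS,CKK} on Rains' positivity conjecture, which credit it to \cite{CW} and phrase it in terms of mixed moments of orthogonal polynomials. The linear algebra in our proof is standard in that theory. The choice $A=DE-ED$ is due to Uchiyama \cite{Uchiyama}. Schmid and Yang \cite{SY} used the Matrix Ansatz to express stationary probabilities with light particles through those of the ordinary ASEP on a longer segment, and our Proposition \ref{prop:shift} is in the same spirit. Finally, a special case of the intertwining relation is a classical identity for continuous big $q$-Hermite polynomials, see Remark \ref{rem:Hermite}. To our knowledge the relation has not been applied to Theorem \ref{thm:main} before.

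The paper is organized as follows. Section \ref{sec:ASEP} recalls the model and defines the partition functions. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. In Section \ref{sec:Motzkin} we recover from it the descriptions of $Z_{N,r}(\xi)$ by partial Motzkin paths and by orthogonal polynomials.

\section{The two-species exclusion process and the Matrix Ansatz}\label{sec:ASEP}

In this section we fix notation, keeping the normalizations of \cite{CW}.

\subsection{The two-species exclusion process}

A state is a word in $\{0,1,2\}^N$ with exactly $r$ letters $1$. The letters $2$, $1$ and $0$ represent a heavy particle, a light particle and a hole. Two adjacent letters $ij$ with $i>j$ become $ji$ at rate $1$, and the reverse move has rate $q$. The first letter changes from $0$ to $2$ at rate $\alpha$, and back at rate $\gamma$. The last letter changes from $2$ to $0$ at rate $\beta$, and back at rate $\delta$. The ordinary ASEP is the case $r=0$.

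The Matrix Ansatz \cite{DEHP,Uchiyama} starts from matrices $D,E$ and vectors $\W,\V$ with
\begin{gather}
DE-qED=D+E,\label{eq:bulk}\\
\W(\alpha E-\gamma D)=\W,\qquad (\beta D-\delta E)\V=\V.\label{eq:boundary}
\end{gather}
Put $A=DE-ED$. The stationary probability of a state is then proportional to $\W X\V$, where $X$ is the product obtained from the state by writing $D,A,E$ for $2,1,0$. This interpretation motivates Definition \ref{def:Z}, but our proof does not use it.

\subsection{The Uchiyama-Sasamoto-Wadati solution}

We work over the field $\F=\mathbb{Q}(a,b,c,d,q,\xi)$ of rational functions, and parametrize the boundary rates by
$$\alpha=\frac{1-q}{(1+a)(1+c)},\quad \beta=\frac{1-q}{(1+b)(1+d)},\quad \gamma=-ac\,\alpha,\quad \delta=-bd\,\beta.$$
Rows and columns are indexed by $0,1,2,\dots$, and $1$ also denotes the identity matrix. All our infinite matrices have finitely many nonzero diagonals, so their products are well defined and associative.

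Let $\dd$ and $\ee$ be the tridiagonal matrices with off-diagonal entries
$$\dd_{n,n+1}=1,\quad \ee_{n,n+1}=-q^nac,\quad \dd_{n+1,n}=-q^nbd\,\ell_n,\quad \ee_{n+1,n}=\ell_n,$$
where, with $\omega=abcd$,
$$\ell_n=\frac{(1-q^{n-1}\omega)(1-q^{n+1})(1-q^nab)(1-q^nad)(1-q^nbc)(1-q^ncd)}{(1-q^{2n-1}\omega)(1-q^{2n}\omega)^2(1-q^{2n+1}\omega)}.$$
The diagonal entries of $\dd$ are
\begin{multline*}
\dd_{n,n}=\frac{q^{n-1}}{(1-q^{2n-2}\omega)(1-q^{2n}\omega)}
\Bigl[bd(a+c)\bigl(1-q^n-q^{n+1}+q^{2n-1}\omega\bigr)\\
+(b+d)\bigl(q-q^{n-1}\omega-q^n\omega+q^{2n}\omega\bigr)\Bigr],
\end{multline*}
and $\ee_{n,n}$ is obtained from $\dd_{n,n}$ by the exchanges $a\leftrightarrow b$ and $c\leftrightarrow d$.

\begin{theorem}[\cite{USW}]\label{thm:USW}
The matrices and vectors
$$D=\frac{1+\dd}{1-q},\qquad E=\frac{1+\ee}{1-q},\qquad \W=(1,0,0,\dots),\qquad \V=\W^T$$
satisfy \eqref{eq:bulk} and \eqref{eq:boundary}.
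\end{theorem}

As in \cite{CW}, the matrices of \cite{USW} have been conjugated here by a diagonal matrix. From now on we use this solution, and we set
$$C=\xi D+E,\qquad A=DE-ED.$$
The matrix $C$ is tridiagonal, and its entries next to the diagonal are nonzero:
\begin{equation}\label{eq:nonzero}
C_{n,n+1}=\frac{\xi-q^nac}{1-q}\neq0,\qquad C_{n+1,n}=\frac{(1-\xi q^nbd)\,\ell_n}{1-q}\neq0.
\end{equation}

\begin{definition}\label{def:Z}
The \emph{fugacity partition functions} of the ASEP and of the two-species ASEP are
$$Z_N(\xi)=\W C^N\V\qquad\text{and}\qquad Z_{N,r}(\xi)=\frac{[y^r]\,\W(C+yA)^N\V}{\W A^r\V},$$
where $[y^r]$ extracts the coefficient of $y^r$. We use these formulas for all $N,r\geq0$.
\end{definition}

The denominator is a nonzero element of $\F$. Indeed, at $a=b=c=d=0$ the only nonzero entries of $\dd$ and $\ee$ are $\dd_{n,n+1}=1$ and $\ee_{n+1,n}=1-q^{n+1}$. There $A$ is diagonal with entries $q^n/(1-q)$, and so $\W A^r\V=(1-q)^{-r}$.

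Since $(C+yA)^N$ has degree at most $N$ in $y$, and its coefficient of $y^N$ is $A^N$, we have
\begin{equation}\label{eq:initial}
Z_{N,r}(\xi)=0\quad\text{for }N<r,\qquad Z_{r,r}(\xi)=1.
\end{equation}

We will prove Theorem \ref{thm:main} as an identity in $\F$. It then holds for all numerical values of the parameters at which its two sides are defined.

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

The main step is the following proposition. We prove it with the help of two lemmas, and then deduce the theorem.

\begin{proposition}\label{prop:shift}
For each $r\geq0$ there are $g_0,\dots,g_r\in\F$ such that
$$Z_{N,r}(\xi)=\sum_{k=0}^r g_k\,Z_{N+k}(\xi)\qquad\text{for all }N\geq0.$$
\end{proposition}

\begin{lemma}\label{lem:intertwine}
We have $(1-y\dd)(C+yA)=(C+qyA)(1-y\dd)$.
\end{lemma}

\begin{proof}
The constant terms agree. Comparing the coefficients of $y$ and of $y^2$, we must show that
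$$\dd C-C\dd=(1-q)A\qquad\text{and}\qquad \dd A=qA\dd.$$
Since $\dd=(1-q)D-1$, these say that $DC-CD=A$ and $DA-qAD=A$. The first is the definition of $A$. The second is obtained by applying $X\mapsto DX-XD$ to both sides of \eqref{eq:bulk}.
\end{proof}

\begin{lemma}\label{lem:cyclic}
Let $m\geq0$.
\begin{enumerate}
\item[(a)] There are polynomials $u_m,v_m\in\F[x]$ of degree at most $m$ such that $\W\dd^m=\W u_m(C)$ and $\dd^m\V=v_m(C)\V$.
\item[(b)] The matrix $\bigl(Z_{i+j}(\xi)\bigr)_{i,j=0}^m$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
As $C$ is tridiagonal, the vector $\W C^n$ is supported on the coordinates $0,\dots,n$. Its $n$th coordinate is $C_{0,1}C_{1,2}\cdots C_{n-1,n}$, which is nonzero by \eqref{eq:nonzero}. Hence $\W,\W C,\dots,\W C^m$ form a basis of the row vectors supported on $0,\dots,m$. In the same way, $\V,C\V,\dots,C^m\V$ form a basis of the column vectors supported on $0,\dots,m$.

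Since $\dd$ is tridiagonal, $\W\dd^m$ and $\dd^m\V$ lie in these two spaces, which gives (a). Since $Z_{i+j}(\xi)=\W C^i\cdot C^j\V$, the matrix in (b) is the product of the two invertible matrices formed by these bases.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shift}]
Let $T_{N,r}=[y^r](C+yA)^N$. Applying Lemma \ref{lem:intertwine} $N$ times gives
$$(1-y\dd)(C+yA)^N=(C+qyA)^N(1-y\dd).$$
For $r\geq1$, the coefficient of $y^r$ in this identity reads
$$(1-q^r)\,T_{N,r}=\dd\,T_{N,r-1}-q^{r-1}\,T_{N,r-1}\,\dd.$$
Starting from $T_{N,0}=C^N$, we find by induction on $r$ that
$$T_{N,r}=\sum_{i=0}^r\kappa_{r,i}\,\dd^{\,i}\,C^N\dd^{\,r-i}$$
for some scalars $\kappa_{r,i}\in\F$ that do not depend on $N$. By Lemma \ref{lem:cyclic}(a),
$$\W T_{N,r}\V=\sum_{i=0}^r\kappa_{r,i}\,\W u_i(C)\,C^N\,v_{r-i}(C)\V.$$
Therefore $Z_{N,r}(\xi)=\W C^Ng(C)\V$, where
$$g(x)=\frac{1}{\W A^r\V}\sum_{i=0}^r\kappa_{r,i}\,u_i(x)\,v_{r-i}(x).$$
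This polynomial has degree at most $r$ and does not depend on $N$. Its coefficients are the required $g_0,\dots,g_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n\geq0$ let $R_n=(Z_n(\xi),\dots,Z_{n+r}(\xi))\in\F^{r+1}$. Take $m=r+1$ in \eqref{eq:K}, and reverse the order of the rows and of the columns in both determinants. This gives
$$K_{(N-r,0^r)}(\xi)=\frac{\det(R_0,\dots,R_{r-1},R_N)}{\det(R_0,\dots,R_{r-1},R_r)}.$$
By Lemma \ref{lem:cyclic}(b), the vectors $R_0,\dots,R_r$ form a basis of $\F^{r+1}$, so we can write
\begin{equation}\label{eq:expand}
R_N=s_0R_0+\dots+s_rR_r.
\end{equation}
By Cramer's rule, $s_r=K_{(N-r,0^r)}(\xi)$. Now take the scalar product of \eqref{eq:expand} with $(g_0,\dots,g_r)$. Proposition \ref{prop:shift} and \eqref{eq:initial} give
\[
Z_{N,r}(\xi)=\sum_{n=0}^r s_n\,Z_{n,r}(\xi)=s_r=K_{(N-r,0^r)}(\xi).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:Hermite}
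For $a=b=c=d=0$ and $\xi=1$, the matrix $(1-q)(C+yA)-2$ encodes the three-term recurrence of the continuous big $q$-Hermite polynomials $H_n(x;y|q)$. The role of these polynomials in the two-species ASEP was discovered by Uchiyama \cite{Uchiyama}. In this case Lemma \ref{lem:intertwine} is the matrix form of the Christoffel relation
$$H_n(x;y|q)-yH_{n+1}(x;y|q)=(1-2xy+y^2)\,H_n(x;qy|q).$$
A related use of the $q$-oscillator algebra, to expand $H_n(x;y|q)$ in the polynomials $H_k(x;0|q)$, is due to Floreanini, LeTourneux and Vinet \cite{FLV}.
\end{remark}

\section{Partial Motzkin paths and orthogonal polynomials}\label{sec:Motzkin}

The proof of Theorem \ref{thm:main} is now complete. In this section we note that it also yields two other known descriptions of $Z_{N,r}(\xi)$.

Let $|V^r\rangle$ be the column vector with a $1$ in coordinate $r$ and zeros elsewhere. Then $\W C^N|V^r\rangle$ is the total weight of the partial Motzkin paths of length $N$ from height $0$ to height $r$, where a step from height $i$ to height $j$ has weight $C_{i,j}$. The next statement is the one to which Sections 6 and 7 of \cite{CW} are devoted.

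\begin{corollary}[{\cite[Theorem 6.1]{CW}}]
For $N\geq r\geq0$,
$$\W C^N|V^r\rangle=Z_{N,r}(\xi)\prod_{i=0}^{r-1}\frac{\xi-q^iac}{1-q}.$$
\end{corollary}

\begin{proof}
Equation \eqref{eq:expand} says that the row vector $\W\bigl(C^N-\sum_{n=0}^r s_nC^n\bigr)$ annihilates $C^j\V$ for $0\leq j\leq r$. By the proof of Lemma \ref{lem:cyclic}, $|V^r\rangle$ is a linear combination of these vectors. Hence
$$\W C^N|V^r\rangle=\sum_{n=0}^r s_n\W C^n|V^r\rangle=s_r\,C_{0,1}C_{1,2}\cdots C_{r-1,r}.$$
It remains to use $s_r=Z_{N,r}(\xi)$ and \eqref{eq:nonzero}.
\end{proof}

Next let $\mathcal L$ be the linear functional on $\F[x]$ with $\mathcal L(x^n)=Z_n(\xi)$. By Lemma \ref{lem:cyclic}(b), the polynomials $p$ of degree at most $r$ with $\mathcal L(x^np)=0$ for all $n<r$ are the multiples of a unique monic polynomial $p_r$ of degree $r$. The $p_r$ are known to be rescaled Askey-Wilson polynomials, see \cite{USW} and \cite[Section 3]{CKKLLS}. The following is thus the algebraic form of the integral representation in \cite[Corollary 6.2]{CW}.

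\begin{corollary}
For $N\geq r\geq0$,
$$Z_{N,r}(\xi)=\frac{\mathcal L(x^Np_r)}{\mathcal L(x^rp_r)}.$$
\end{corollary}

\begin{proof}
Proposition \ref{prop:shift} says that $Z_{n,r}(\xi)=\mathcal L(x^ng)$ for all $n\geq0$, where $g=\sum_{k=0}^r g_kx^k$. By \eqref{eq:initial}, $g$ is a multiple of $p_r$ and $\mathcal L(x^rg)=1$. So $g=p_r/\mathcal L(x^rp_r)$.
\end{proof}

\end{document}
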